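\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tor}{\mathfrak{t}}

\begin{document}

\title{\bf Rationality of the Hassett divisors $\mathcal{C}_{12}$ and $\mathcal{C}_{20}$ and of moduli of surfaces in the flag threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cubic fourfolds containing a cubic scroll or a Veronese surface define two divisors $\mathcal{C}_{12}$ and $\mathcal{C}_{20}$ in the moduli space, which are known to be unirational. We prove that both are rational. The case of $\mathcal{C}_{20}$ follows from a general result: every self-dual irreducible representation of $PGL_3$ has a rational field of invariants. We also deduce that the moduli space of Wehler K3 surfaces is rational.
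\end{abstract}

\section*{Introduction}

A smooth complex cubic fourfold is called special if it contains a surface which is not homologous to a complete intersection. Hassett showed in \cite{Hassett} that these fourfolds form countably many irreducible divisors $\mathcal{C}_d$ in the 20-dimensional moduli space, indexed by the integers $d>6$ congruent to 0 or 2 modulo 6.

For large $d$ the divisor $\mathcal{C}_d$ is of general type, by a theorem of Tanimoto and V\'arilly-Alvarado \cite{TVA}. For small $d$ it is unirational. This follows from Hassett's descriptions when $d=8,12,14,20$; Nuer \cite{Nuer} reached all $d\leq 38$ and $d=44$, and Lai \cite{Lai} added $d=42$.

Much less is known about rationality. Farkas and Verra \cite{FV} proved that the universal K3 surface of genus 14, which is fibred over $\mathcal{C}_{26}$, is rational, but this does not decide the question for the base. We will consider $\mathcal{C}_{12}$ and $\mathcal{C}_{20}$. Their geometry was studied by Hassett and Tschinkel \cite{HT} and by Fan and Lai \cite{FL} respectively, and to our knowledge their rationality has remained open.

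For $\mathcal{C}_{20}$ one is led to the quotient of the 27-dimensional irreducible representation of $PGL_3$. Katsylo \cite{Katsylo} studied the rationality of such quotients for $SL_2$. For $PGL_3$, the quotient of a generically free representation is stably rational as a consequence of Formanek's theorem \cite{Formanek}, while the rationality results for irreducible representations mainly concern ternary forms (see \cite{SB}, \cite{Katsylo3}, \cite{BB} and \cite{BBK}). The method of Shepherd-Barron \cite{SB} consists in projecting the fibres of a covariant from a linear subspace of its base locus. It does not apply directly to $PGL_3$, because the generic $PGL_3$-torsor is non-trivial and the subspace need not descend to the quotient.

We will avoid this difficulty for the self-dual representations $V_n$, of dimension $(n+1)^3$. They have a quadratic covariant with values in $\mathfrak{sl}_3$. As in the work of Procesi \cite{Procesi} and Formanek on pairs of matrices, diagonalizing its value reduces the group to the normalizer of a torus. Here this imposes six quadratic equations. The main observation is that they are linear in the six extremal weight coordinates, and that these coordinates are permuted by the normalizer.

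We will prove in this way that $V_n/PGL_3$ and $\PP(V_n)/PGL_3$ are rational for every $n$. It will follow that the moduli space of surfaces of bidegree $(n,n)$ in the flag threefold is rational; for $n=2$ these are the K3 surfaces of Wehler \cite{Wehler}. The case $n=2$ will also give the rationality of $\mathcal{C}_{20}$, and a more direct argument will give that of $\mathcal{C}_{12}$. Self-duality is essential for our covariant, so the method says nothing about plane sextics.

The first section collects the facts that we need on cubic fourfolds. The covariant is constructed in the second section. The third section treats the quotients of $V_n$ (Theorem \ref{main}). In the fourth section we will identify the function fields of $\mathcal{C}_{20}$ and $\mathcal{C}_{12}$ and show that they are purely transcendental (Theorems \ref{C20} and \ref{C12}).

\section{Description of $\mathcal{C}_{12}$ and $\mathcal{C}_{20}$}\label{recall}

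We work over $\C$. Let $X\subset\PP^5$ be a smooth cubic fourfold and $h$ its hyperplane class. We set $A(X)=H^4(X,\mathbb{Z})\cap H^{2,2}(X)$. The class $h^2\in A(X)$ has square 3. Isomorphisms between smooth cubic fourfolds are linear, and their automorphism groups are finite.

\begin{defi}
We denote by $\mathcal{C}_d$ the locus of the cubics $X$ such that $A(X)$ has a primitive sublattice of rank 2 and discriminant $d$ containing $h^2$.
\end{defi}

\begin{thm}\label{Hassett}
The loci $\mathcal{C}_{12}$ and $\mathcal{C}_{20}$ are irreducible of dimension 19, and $A(X)$ has rank 2 for their very general members. Moreover:
\begin{itemize}
\item $\mathcal{C}_{12}$ is the closure of the locus of cubics containing a smooth cubic scroll $\Sigma$, and we have $h^2\cdot\Sigma=3$, $\Sigma^2=7$;
\item $\mathcal{C}_{20}$ is the closure of the locus of cubics containing a Veronese surface $S$, and we have $h^2\cdot S=4$, $S^2=12$.
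\end{itemize}
\end{thm}
\begin{proof}
See Sections 3 and 4.1 of \cite{Hassett}.
\end{proof}

The ideal of a smooth cubic scroll in $\PP^4$ is generated by the maximal minors of a $2\times3$ matrix of linear forms. Hence the cubic threefolds containing it are obtained by adding a third row and taking the determinant.

\begin{prop}\label{det}
Let $Y\subset\PP^4$ be defined by the determinant of a general $3\times 3$ matrix of linear forms. Then $Y$ has exactly six singular points, which are in general linear position. It contains two smooth cubic scrolls whose sum is cut out on $Y$ by a quadric.
\end{prop}
\begin{proof}
See \cite{HT}. The singular points are those where the matrix has rank 1. The scrolls are obtained by deleting a row and a column respectively, and the quadric by deleting both.
\end{proof}

We will say that a coherent sheaf $\mathcal{E}$ on $X$ \textit{belongs to the Kuznetsov component} if $H^*(X,\mathcal{E}(-j))=0$ for $j=0,1,2$.

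\begin{thm}
If $\mathcal{E}$ and $\mathcal{E}'$ belong to the Kuznetsov component, then $\Ext^i(\mathcal{E},\mathcal{E}')\simeq\Ext^{2-i}(\mathcal{E}',\mathcal{E})^*$ for all $i$.
\end{thm}
\begin{proof}
See Section 4 of \cite{Kuz}.
\end{proof}

As on a K3 surface, this has the following standard consequence.

\begin{cor}\label{hom}
Let $\mathcal{E}$ and $\mathcal{E}'$ be sheaves in the Kuznetsov component with $\chi(\mathcal{E},\mathcal{E}')>0$. Then there is a non-zero morphism from one of them to the other.
\end{cor}
\begin{proof}
We have $\chi(\mathcal{E},\mathcal{E}')=\dim\Hom(\mathcal{E},\mathcal{E}')-\dim\Ext^1(\mathcal{E},\mathcal{E}')+\dim\Hom(\mathcal{E}',\mathcal{E})$.
\end{proof}

\section{The quadratic covariant}\label{covariant}

Let $\g=\mathfrak{sl}_3$, let $\tor\subset\g$ be the subspace of diagonal matrices and let $T\subset PGL_3$ be the diagonal torus. For $i\neq j$, the elementary matrix $E_{ij}$ has weight $\alpha_{ij}=\varepsilon_i-\varepsilon_j$, where $\varepsilon_1+\varepsilon_2+\varepsilon_3=0$. These six weights are the roots. The group $\Aut(\g)$ is generated by $PGL_3$ and the involution $\theta:\xi\mapsto-{}^t\xi$.

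\begin{defi}
We denote by $V_n\subset\Sym^n\g$ the span of the powers $\xi^n$, where $\xi\in\g$ has rank 1. The weight space of $V_n$ of weight $\lambda$ will be denoted by $V_n(\lambda)$.
\end{defi}

The matrices of rank 1 in $\g$ form the orbit of $E_{13}$. Therefore $V_n$ is the irreducible representation of highest weight $n\alpha_{13}$. It has dimension $(n+1)^3$, and the $V_n$ are all the self-dual irreducible representations of $PGL_3$. The extremal weight space $V_n(n\alpha_{ij})$ is the line spanned by $E_{ij}^n$.

\textit{Until the end of Section \ref{normalizer} we assume that $n\geq2$, and $G$ stands for either $PGL_3$ or $\Aut(\g)$.}

There is a unique symmetric bilinear map $B:\Sym^n\g\times\Sym^n\g\rightarrow\g$ such that
$$B(\xi^n,\eta^n)=\tr(\xi\eta)^{n-1}\Big(\xi\eta+\eta\xi-\tfrac{2}{3}\tr(\xi\eta)\,\mathrm{Id}\Big)$$
for all $\xi,\eta\in\g$, since the right-hand side is symmetric and has bidegree $(n,n)$. Our covariant is
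$$\mu:V_n\rightarrow\g,\qquad v\mapsto B(v,v).$$
The maps $B$ and $\mu$ are $G$-equivariant, provided that $\theta$ acts on the target by transposition.

\begin{lemma}\label{nonzero}
Let $\{i,j,k\}=\{1,2,3\}$.
\begin{itemize}
\item[1)] The matrix entries $B(E_{ij}^n,v)_{ij}$ and $B(E_{ij}^n,v)_{ik}$ are non-zero linear forms in $v\in V_n$.
\item[2)] For $|m|\leq n$, the map $B$ is non-zero on $V_n(m\alpha_{12})\times V_n(-m\alpha_{12})$.
\end{itemize}
\end{lemma}
\begin{proof}
We have
$$B(E_{ij}^n,\eta^n)_{ij}=-\eta_{ji}^{\,n-1}\eta_{kk},\qquad B(E_{ij}^n,\eta^n)_{ik}=\eta_{ji}^{\,n-1}\eta_{jk}.$$
The matrix $\eta$ whose three rows equal $(1,1,-2)$ has trace 0, rank 1 and no zero entry. This gives 1).

Now embed $\mathfrak{sl}_2$ in $\g$ as the upper left block. For $\xi,\eta\in\mathfrak{sl}_2$ we have $\xi\eta+\eta\xi=\tr(\xi\eta)\diag(1,1,0)$, so
$$B(\xi^n,\eta^n)=\tfrac13\tr(\xi\eta)^n\diag(1,1,-2).$$
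The $n$-th powers of the nilpotent elements of $\mathfrak{sl}_2$ span an irreducible $SL_2$-submodule of $V_n$, whose weights are the $m\alpha_{12}$ with $|m|\leq n$. On this submodule, $B$ is the product of $\diag(1,1,-2)$ with a non-zero invariant bilinear form. Such a form is non-degenerate, which gives 2).
\end{proof}

Let $N$ be the normalizer of $T$ in $G$. We have $N=T\rtimes W$, where $W=\mathfrak{S}_3$ if $G=PGL_3$ and $W=\mathfrak{S}_3\times\langle\theta\rangle$ otherwise. We will use the $N$-stable decomposition
$$V_n=L\oplus V',\qquad L=\bigoplus_{i\neq j}\C E_{ij}^n,$$
where $V'$ is the sum of the remaining weight spaces. Let $\pi:\g\rightarrow\g/\tor$ be the projection. To $v\in V'$ we attach the linear map
$$A(v):L\rightarrow\g/\tor,\qquad l\mapsto\pi B(l,v),$$
between two spaces of dimension 6.

The roots are primitive in the root lattice, so $n\alpha+n\beta$ is never a root when $\alpha$ and $\beta$ are roots. Hence $\pi B(L,L)=0$, and we obtain
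\begin{equation}\label{linear}
\pi\mu(l+v)=2A(v)l+\pi\mu(v),\qquad l\in L,\ v\in V'.
\end{equation}
The next proposition says that this linear system in $l$ is non-degenerate.

\begin{prop}\label{point}
There exists $z\in V'$ such that $A(z)$ is invertible and $\mu(z)$ is a non-zero diagonal matrix.
\end{prop}
\begin{proof}
Index the rows and columns of $A(v)$ by the roots. By $T$-equivariance, the entry in row $\beta$ and column $\alpha$ depends only on the component of $v$ of weight $\beta-n\alpha$. We will take $z$ general in a suitable subspace $Z\subset V'$.
\begin{itemize}
\item Case 1: \emph{$n\geq3$}

Let $Z$ be the sum of the spaces $V_n((n-1)\gamma)$, where $\gamma$ runs over the roots. A sum of two weights of $Z$ is divisible by $n-1$ in the root lattice, so it is not a root. Thus $\mu(Z)\subset\tor$. By Lemma \ref{nonzero} with $m=n-1$, the map $\mu$ does not vanish identically on $Z$.

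Suppose that three roots satisfy $\beta-n\alpha=(n-1)\gamma$, that is
$$\beta-\alpha=(n-1)(\alpha+\gamma).$$
Give the roots square length 2. A non-zero sum of two roots then has square length 2, 6 or 8. So if $\beta\neq\alpha$, we must have $n=3$ and $\beta=-\alpha$. This gives $\gamma=-2\alpha$, which is not a root. Hence $A(z)$ is diagonal for $z\in Z$. Its diagonal entries $B(E_{ij}^n,z)_{ij}$ are non-zero linear forms on $Z$, by Lemma \ref{nonzero} and because $Z$ contains $V_n(-(n-1)\alpha_{ij})$.

\item Case 2: \emph{$n=2$}

Let $Z=V_2(0)\oplus V_2(3\varepsilon_1)\oplus V_2(3\varepsilon_2)\oplus V_2(3\varepsilon_3)$. No root is divisible by 3 in the weight lattice, so $\mu(Z)\subset\tor$. By Lemma \ref{nonzero} with $m=0$, the map $\mu$ does not vanish identically on $Z$.

Let $\{i,j,k\}=\{1,2,3\}$. When $\beta$ runs over $\alpha_{ik},\alpha_{kj},\alpha_{ij},\alpha_{ji},\alpha_{jk},\alpha_{ki}$, the weight $\beta-2\alpha_{ij}$ takes the values
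$$3\varepsilon_j,\quad -3\varepsilon_i,\quad -\alpha_{ij},\quad -3\alpha_{ij},\quad 4\varepsilon_j-\varepsilon_i,\quad \varepsilon_j-4\varepsilon_i.$$
Only the first is a weight of $Z$. Therefore, for $z\in Z$,
$$A(z)E_{ij}^2=B(E_{ij}^2,z)_{ik}\,E_{ik}.$$
The map $(i,j)\mapsto(i,k)$ permutes the roots, so $A(z)$ is a monomial matrix. Its six coefficients are non-zero linear forms on $Z$, by Lemma \ref{nonzero}.
\end{itemize}
In both cases a general $z\in Z$ has the required properties.
\end{proof}

\section{Quotients of $V_n$}

\subsection{Reduction to the normalizer}

We will apply the slice method (see \cite{Katsylo} and \cite{Dolgachev}) to the inverse image of $\tor$ under $\mu$.

\begin{prop}\label{slice}
The fields $\C(\PP(V_n))^G$ and $\C(\PP(V'))^N$ are isomorphic.
\end{prop}
\begin{proof}~
\begin{itemize}
\item Step 1: \emph{Solving the equations}

Let $\Omega\subset V'$ be the open set where $A(v)$ is invertible. It is non-empty by Proposition \ref{point}, and it is stable under $N$ and under the homotheties. By (\ref{linear}), the set
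$$\Gamma=\mu^{-1}(\tor)\cap(L\times\Omega)$$
is the graph of the morphism $v\mapsto-\frac12A(v)^{-1}\pi\mu(v)$. So $\Gamma$ is irreducible, and the projection $\Gamma\rightarrow\Omega$ is an $(N\times\C^*)$-equivariant isomorphism.

\item Step 2: \emph{The eigenvalues of $\mu$ on $\Gamma$}

Let $\g^\circ\subset\g$ be the set of matrices with distinct eigenvalues, and let $\tor^\circ=\tor\cap\g^\circ$. The complement of $\tor^\circ$ in $\tor$ consists of three lines, which are permuted transitively by $\mathfrak{S}_3$. Assume that $\mu(\Gamma)$ does not meet $\tor^\circ$. Being irreducible, it lies in one of the lines. Being $\mathfrak{S}_3$-stable, it lies in all three, and so $\mu(\Gamma)=\{0\}$. But the point $z$ of Proposition \ref{point} belongs to $\Gamma$ and $\mu(z)\neq0$. Thus $\Gamma$ meets $\mathcal{S}=\mu^{-1}(\tor^\circ)$.

\item Step 3: \emph{Conclusion}

Put $N_0=N\cap PGL_3$. The natural map $G\times^N\tor^\circ\rightarrow\g^\circ$ is an isomorphism. Pulling it back by $\mu$, we get
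$$PGL_3\times^{N_0}\mathcal{S}=G\times^N\mathcal{S}\simeq\mu^{-1}(\g^\circ).$$
The right-hand side is a non-empty open subset of $V_n$, hence irreducible. It follows that $N_0$ permutes the irreducible components of $\mathcal{S}$ transitively.

Now $\Gamma\cap\mathcal{S}$ is a non-empty, irreducible and $N$-stable open subset of $\mathcal{S}$. Its closure is an $N$-stable component, so it is the only component. Therefore
$$\C(V_n)^{G\times\C^*}\simeq\C(\mathcal{S})^{N\times\C^*}=\C(\Gamma)^{N\times\C^*}\simeq\C(V')^{N\times\C^*}.\qedhere$$
\end{itemize}
\end{proof}

\subsection{Invariants of the normalizer}\label{normalizer}

We will need Speiser's lemma.

\begin{lemma}\label{Speiser}
Let a finite group act faithfully on a field $F$ and semilinearly on a finite-dimensional $F$-vector space. Then this space has a basis of invariant vectors.
\end{lemma}
\begin{proof}
See Lemma 2.3.8 of \cite{GS}.
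\end{proof}

\begin{prop}\label{Nrational}
The field $\C(\PP(V'))^N$ is purely transcendental over $\C$.
\end{prop}
\begin{proof}~
\begin{itemize}
\item Step 1: \emph{A subrepresentation of dimension 6}

The space $V_n(\alpha_{12})$ is non-zero by Lemma \ref{nonzero}, and it lies in $V'$ since $n\geq2$. The stabilizer of $\alpha_{12}$ in $W$ is trivial if $G=PGL_3$. Otherwise it is generated by the involution $(12)\theta$. Choose an eigenvector of this stabilizer in $V_n(\alpha_{12})$. It generates an $N$-submodule $R\subset V'$ of dimension 6, which is induced from the line that it spans. Hence $R$ is isomorphic to $\g/\tor$, possibly twisted by the non-trivial character of $G/PGL_3$.

So $R$ has coordinates $x_{ij}$, $i\neq j$, on which $T\rtimes\mathfrak{S}_3$ acts as on the off-diagonal entries of a matrix. If $\theta\in G$, it sends $x_{ij}$ to $\pm x_{ji}$, with a sign independent of $i$ and $j$.

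\item Step 2: \emph{The quotient of $\PP(R)$}

Let $\widehat{T}=T\times\C^*$, where $\C^*$ acts by homotheties, and let $F=\C(R)^{\widehat{T}}$. The $T$-invariant Laurent monomials form a free abelian group with basis
$$p_1=x_{23}x_{32},\quad p_2=x_{13}x_{31},\quad p_3=x_{12}x_{21},\quad c=x_{12}x_{23}x_{31}.$$
Those of degree 0 are generated by $p_1/p_3$, $p_2/p_3$ and
$$\rho=\frac{c^2}{p_1p_2p_3}=\frac{x_{12}x_{23}x_{31}}{x_{21}x_{32}x_{13}}.$$
Hence $F=\C(p_1/p_3,p_2/p_3,\rho)$. The group $\mathfrak{S}_3$ permutes the $p_i$, and the transpositions invert $\rho$. The involution $\theta$ fixes the $p_i$ and inverts $\rho$. In particular $W$ acts faithfully on $F$.

Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $p_i$, and set
$$\tau=\frac{(p_1-p_2)(p_2-p_3)(p_3-p_1)}{e_1^3}\cdot\frac{\rho-1}{\rho+1}.$$
Then $F=\C(p_1/p_3,p_2/p_3,\tau)$, the function $\tau$ is $\mathfrak{S}_3$-invariant, and $\theta(\tau)=-\tau$. So
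$$F^W=\C\Big(\frac{e_2}{e_1^2},\frac{e_3}{e_1^3},\tau\Big)\qquad\text{or}\qquad F^W=\C\Big(\frac{e_2}{e_1^2},\frac{e_3}{e_1^3},\tau^2\Big),$$
according as $G=PGL_3$ or $G=\Aut(\g)$.

\item Step 3: \emph{The remaining coordinates}

Write $V'=R\oplus R'$ with $R'$ stable under $N$, and let $y_1,\dots,y_r$ be coordinates on $R'$ which are eigenvectors of $T$. Every root is a difference of two roots, so the characters of the $x_{ij}$ generate the character group of $\widehat{T}$. We can therefore find Laurent monomials $m_s$ in the $x_{ij}$ such that the $y_s/m_s$ are $\widehat{T}$-invariant. Then
$$\C(V')^{\widehat{T}}=F(y_1/m_1,\dots,y_r/m_r).$$
The $F$-span of the $y_s/m_s$ equals $(\C(R)\otimes R'^*)^{\widehat{T}}$, so it is $W$-stable. By Lemma \ref{Speiser} it has an invariant basis $u_1,\dots,u_r$. We conclude that
$$\C(\PP(V'))^N=F^W(u_1,\dots,u_r).\qedhere$$
\end{itemize}
\end{proof}

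\subsection{Applications}

\begin{thm}\label{main}
Let $G=PGL_3$ or $G=\Aut(\g)$. For every $n\geq0$, the fields $\C(\PP(V_n))^G$ and $\C(V_n)^G$ are purely transcendental over $\C$.
\end{thm}
\begin{proof}
The case $n=0$ is trivial. For $n=1$ the ring of invariants is generated by $\tr(\xi^2)$ and by $\tr(\xi^3)$ or its square, and the result is clear. For $n\geq2$, the assertion on $\PP(V_n)$ follows from Propositions \ref{slice} and \ref{Nrational}.

An element of $\C(V_n)^G$ is a quotient of two semi-invariant polynomials with the same character, and their homogeneous components are semi-invariant with this character. So $\C(V_n)^G$ is generated by its homogeneous elements. Some of them have positive degree, because $V_n$ carries an invariant quadratic form. If $f$ is one of least positive degree, then $\C(V_n)^G=\C(\PP(V_n))^G(f)$.
\end{proof}

Let $\mathbb{F}\subset\PP^2\times\PP^{2\vee}$ be the flag threefold. It is the variety of matrices of rank 1 in $\PP(\g)$, and its automorphism group is $\Aut(\g)$. By the Borel--Weil theorem, $H^0(\mathbb{F},\OO(n,n))=V_n^*\simeq V_n$.

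\begin{cor}\label{flag}
For every $n\geq 2$, the moduli spaces of surfaces of bidegree $(n,n)$ in $\mathbb{F}$, taken up to $PGL_3$ or up to $\Aut(\mathbb{F})$, are rational.
\end{cor}

A Wehler surface is a smooth complete intersection of bidegrees $(1,1)$ and $(2,2)$ in $\PP^2\times\PP^2$. The general one lies on a unique divisor of bidegree $(1,1)$, which is isomorphic to $\mathbb{F}$. So the case $n=2$ reads as follows.

\begin{cor}
The 18-dimensional moduli space of Wehler K3 surfaces is rational, whether or not the two projections to $\PP^2$ are ordered.
\end{cor}

\section{Rationality of the two Hassett divisors}

Consider a dominant rational map which is invariant under an algebraic group, and whose very general fibre in some invariant dense open set is a single orbit. By Rosenlicht's theorem, it identifies the function field of its target with the field of invariants (see Section 2 of \cite{PV}). To apply this to $\mathcal{C}_{20}$ and $\mathcal{C}_{12}$ we need two uniqueness statements. They underlie the descriptions of these divisors in \cite{FL} and \cite{HT}, and we include short proofs.

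\begin{prop}\label{Veronese}
A smooth cubic fourfold $X$ such that $A(X)$ has rank 2 contains at most one Veronese surface.
\end{prop}
\begin{proof}
Let $S,S'\subset X$ be Veronese surfaces. By Theorem \ref{Hassett}, the classes $3[S]-4h^2$ and $3[S']-4h^2$ are orthogonal to $h^2$ and have square 60, so they agree up to sign. If they were opposite, $h^2$ would be divisible by 3, which is impossible since its square is 3. Hence $[S]=[S']$ and $S\cdot S'=12$.

Let $\mathcal{I}\subset\OO_X$ be the ideal of $S$. As $\OO_S(1)=\OO_{\PP^2}(2)$, the sheaves $\mathcal{I}(-1)$, $\mathcal{I}$ and $\mathcal{I}(1)$ have no cohomology. The sheaf $\mathcal{I}(2)$ has a 6-dimensional space of sections, which generates it, and no higher cohomology. Therefore the sheaf $\mathcal{E}$ defined by
$$0\rightarrow\mathcal{E}\rightarrow\OO_X^{\oplus6}\rightarrow\mathcal{I}(2)\rightarrow0$$
belongs to the Kuznetsov component. Define $\mathcal{I}'$ and $\mathcal{E}'$ in the same way from $S'$.

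We have $\Ext^*(\OO_X,\mathcal{E}')=0$. Since $\omega_X=\OO_X(-3)$, Serre duality also gives $\Ext^*(\mathcal{I}(2),\OO_X)=0$. The two exact sequences then yield
$$\Ext^i(\mathcal{E},\mathcal{E}')\simeq\Ext^{i+1}(\mathcal{I}(2),\mathcal{E}')\simeq\Ext^i(\mathcal{I},\mathcal{I}').$$
By Riemann--Roch, $\chi(\OO_S,\OO_{S'})=S\cdot S'$. Hence
$$\chi(\mathcal{E},\mathcal{E}')=\chi(\OO_X)-\chi(\OO_{S'})-\chi(\OO_S(-3))+S\cdot S'=1-1-10+12=2.$$
By Corollary \ref{hom}, after exchanging $S$ and $S'$ if necessary, there is a non-zero morphism $\mathcal{I}\rightarrow\mathcal{I}'$. As $S$ has codimension 2, we have $\Hom(\mathcal{I},\OO_X)=\C$. So $\mathcal{I}\subset\mathcal{I}'$, and $S=S'$.
\end{proof}

\begin{prop}\label{scroll}
Two smooth cubic scrolls in a smooth cubic fourfold $X$ which have the same class span the same hyperplane.
\end{prop}
\begin{proof}
Let $\Sigma,\Sigma'$ be the scrolls and $Y,Y'$ the hyperplane sections containing them. These are integral, because $h$ generates the Picard group of $X$. Let $\mathcal{J}\subset\OO_Y$ and $\mathcal{J}'\subset\OO_{Y'}$ be the ideals of the scrolls.

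The sheaves $\mathcal{J}(-1)$, $\mathcal{J}$ and $\mathcal{J}(1)$ have no cohomology, and the same holds for $\mathcal{J}'$. So $\mathcal{J}(1)$ and $\mathcal{J}'(1)$ belong to the Kuznetsov component, and
$$\chi(\OO_Y,\mathcal{J}')=\chi(\mathcal{J}')-\chi(\mathcal{J}'(1))=0.$$
We have $\chi(\OO_\Sigma(m))=(m+1)(3m+2)/2$, so by Serre duality
$$\chi(\OO_\Sigma,\OO_{Y'})=\chi(\OO_\Sigma(-3))-\chi(\OO_\Sigma(-2))=7-2=5.$$
It follows that
$$\chi(\mathcal{J},\mathcal{J}')=-\chi(\OO_\Sigma,\mathcal{J}')=\Sigma\cdot\Sigma'-5=2.$$
Corollary \ref{hom} provides a non-zero morphism between $\mathcal{J}$ and $\mathcal{J}'$. These are torsion-free sheaves on $Y$ and $Y'$ respectively, so $Y=Y'$.
\end{proof}

We can now treat the two divisors.

\begin{thm}\label{C20}
The divisor $\mathcal{C}_{20}$ is rational.
\end{thm}
\begin{proof}
Fix a Veronese surface $S\subset\PP^5$. Its stabilizer in $PGL_6$ is $PGL_3$. The cubic forms vanishing on $S$ form the kernel $I_3$ of the map $\Sym^3\Sym^2\C^3\rightarrow\Sym^6\C^3$. The source of this map is the sum of the Schur modules of the partitions $(6)$, $(4,2)$ and $(2,2,2)$. Hence $I_3\simeq V_2\oplus\C$ as a representation of $PGL_3$.

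By Theorem \ref{Hassett}, the smooth cubics in $\PP(I_3)$ dominate $\mathcal{C}_{20}$. By Proposition \ref{Veronese}, an isomorphism between two of them lying over a very general point of $\mathcal{C}_{20}$ preserves $S$. So the very general fibre is a single $PGL_3$-orbit. Since $V_2$ is an invariant affine chart of $\PP(I_3)$, we obtain
$$\C(\mathcal{C}_{20})\simeq\C(\PP(I_3))^{PGL_3}=\C(V_2)^{PGL_3}.$$
This field is purely transcendental by Theorem \ref{main}.
\end{proof}

\begin{thm}\label{C12}
The divisor $\mathcal{C}_{12}$ is rational.
\end{thm}
\begin{proof}~
\begin{itemize}
\item Step 1: \emph{The parameter space}

Let $D=\C^6/\C(1,\dots,1)$, with its action of $\mathfrak{S}_6$. The basis vectors of $\C^6$ give six points in general linear position in $H=\PP(D)$. Let $M$ be the space of cubic forms on $D$ which are singular at these points.

Taking five of the points as coordinate points leaves the ten square-free monomials, and the sixth point imposes five independent conditions on them. So $\dim M=5$. The space $M$ contains the products $(y_a-y_b)(y_c-y_d)(y_e-y_f)$ with $\{a,\dots,f\}=\{1,\dots,6\}$, so it is the Specht module of the partition $(3,3)$. Up to the sign character and an outer automorphism, this is the standard representation of $\mathfrak{S}_6$. Hence $\mathfrak{S}_6$ acts faithfully on $F=\C(\PP(M))$, and $F^{\mathfrak{S}_6}$ is the function field of the rational variety $\PP(2,3,4,5,6)$.

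We regard $H$ as the hyperplane $x=0$ in $\PP^5=\PP(D\oplus\C)$. Let $P\simeq\PP^{25}$ be the space of cubics
$$f_3(y)+xf_2(y)+x^2f_1(y)+x^3f_0=0,\qquad f_3\in M,$$
where $f_i$ is a form of degree $i$. Let $K\subset PGL_6$ be the stabilizer of the set of six points. It has dimension 6 and consists of the maps
$$(y,x)\mapsto(\sigma y+xa,\lambda x),\qquad\sigma\in\mathfrak{S}_6,\ a\in D,\ \lambda\in\C^*.$$

\item Step 2: \emph{The isomorphism $\C(\mathcal{C}_{12})\simeq\C(P)^K$}

Let $P^\circ\subset P$ be the constructible set of smooth cubics whose section by $H$ has the properties listed in Proposition \ref{det}. It is $K$-stable. A general cubic fourfold containing a given smooth cubic scroll is isomorphic to a member of $P^\circ$. So $P^\circ$ dominates $\mathcal{C}_{12}$, by Theorem \ref{Hassett}. The $K$-orbits in $P^\circ$ have dimension 6, since the stabilizers are finite. Thus $\dim P^\circ\geq19+6$, and $P^\circ$ is dense in $P$.

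Let $X,X'\in P^\circ$ be isomorphic, with $A(X)$ of rank 2. The section $X\cap H$ contains two scrolls $\Sigma_1,\Sigma_2$ with $[\Sigma_1]+[\Sigma_2]=2h^2$. For any smooth cubic scroll $\Sigma\subset X$, the class $[\Sigma]-h^2$ is orthogonal to $h^2$ and has square 4. Hence $[\Sigma]$ equals $[\Sigma_1]$ or $[\Sigma_2]$, and $\Sigma$ spans $H$ by Proposition \ref{scroll}.

An isomorphism $X'\rightarrow X$ therefore preserves $H$. It sends the singular locus of $X'\cap H$ to that of $X\cap H$, so it belongs to $K$. Thus the very general fibre of $P^\circ\rightarrow\mathcal{C}_{12}$ is a single $K$-orbit.

\item Step 3: \emph{Conclusion}

By Lemma \ref{Speiser}, there is a non-zero $\mathfrak{S}_6$-invariant rational function $s$ on $M$ which is homogeneous of degree 1. We normalize the equation of the cubic by $s(f_3)=1$. The generic fibre of $P\dashrightarrow\PP(M)$ then becomes the $F$-vector space of triples $(f_2,f_1,f_0)$, with a semilinear action of $\mathfrak{S}_6$.

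The element $a\in D\subset K$ adds to $f_2$ the derivative $\partial_af_3$. The general $f_3\in M$ has exactly six singular points, so it does not define a cone. Hence these derivatives span a subspace $J\subset F\otimes\Sym^2D^*$ of dimension 5. This subspace is $\mathfrak{S}_6$-stable, and by Lemma \ref{Speiser} it has a stable complement $J'$, of dimension 10.

A general $D$-orbit meets the locus $f_2\in J'$ in exactly one point. So $\C(P)^D$ is the function field over $F$ of
$$J'\oplus(F\otimes D^*)\oplus F,$$
compatibly with the actions of $\mathfrak{S}_6$ and $\C^*$. Using Lemma \ref{Speiser} once more, we choose $\mathfrak{S}_6$-invariant coordinates on each of the three summands. The group $\C^*$ fixes $F$ and acts on these sixteen coordinates with weights 1, 2 and 3 respectively. Dividing by powers of one coordinate of weight 1, we obtain
$$\C(P)^K=F^{\mathfrak{S}_6}(t_1,\dots,t_{15}).$$
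This field is purely transcendental over $\C$, by Step 1.\qedhere
\end{itemize}
\end{proof}

\end{document}
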